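\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\HOM}{\mathcal{H}\mathrm{om}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
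\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Relative Gorenstein flat model structures]{Relative Gorenstein flat model structures\\ for arbitrary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Iacob and P\'erez constructed an abelian model structure from the Gorenstein $\cB$-flat modules when $\cB$ is a semi-definable class containing the injectives. We show that, for an arbitrary class $\cB$ over an arbitrary ring, this model structure exists if and only if every projectively coresolved Gorenstein $\cB$-flat module is Ding projective. In particular it exists for every $\cB$ containing the injectives, for modules and for chain complexes. Over right coherent rings and over rings of cardinality less than $\aleph_\omega$, the criterion says that all Gorenstein $\cB$-flat modules are Gorenstein flat. A commutative ring of cardinality $\aleph_\omega$ shows that this bound is optimal. The same ring has a Ding projective module and a simple Gorenstein flat-cotorsion module, neither of which is Gorenstein flat.
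\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} proved that, over any ring $R$, the Gorenstein flat modules are the cofibrant objects of an abelian model structure whose fibrant objects are the cotorsion modules. For coherent rings this was due to Gillespie \cite{Gil17}. Estrada, Iacob and P\'erez \cite{EIP} considered the class $\GF_\cB$ of cycles of those exact complexes of flat modules which stay exact after tensoring with a given class $\cB$ of right modules. Their main result \cite[Theorems 2.14 and 3.2]{EIP} is that $\GF_\cB$ is closed under extensions, and yields a model structure of the same kind, if $\cB$ contains the injectives and is semi-definable. The last condition means that $\cB$ is closed under products and contains an elementary cogenerator of its definable closure. Gillespie and Iacob \cite{GI} treated classes coming from semi-complete duality pairs, which are also closed under products. For general $\cB$, closure under extensions has been carried as a hypothesis; see \cite{Bec,BP}.

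Our goal is to determine exactly when the model structure exists. For an arbitrary class $\cB$, consider the following conditions.
\begin{itemize}
\item[(G)] Every Gorenstein $\cB$-flat module is Gorenstein flat. This is automatic if $\cB$ contains the injectives.
\item[(M)] There is an abelian model structure on $\Mod(R)$ whose cofibrant objects are the Gorenstein $\cB$-flat modules and whose fibrant objects are the cotorsion modules.
\item[(E)] The class $\GF_\cB$ is closed under extensions.
\end{itemize}

Section \ref{sec:rel} characterises (E). Section \ref{sec:model} contains the main result, Theorem \ref{thm:main}: \emph{condition {\rm (M)} holds if and only if every projectively coresolved Gorenstein $\cB$-flat module is Ding projective.} The trivial objects then have the description found in \cite{EIP} for semi-definable classes. Together with \cite{SS}, this gives
\[
\mathrm{(G)}\ \Longrightarrow\ \mathrm{(M)}\ \Longrightarrow\ \mathrm{(E)}
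\]
over every ring. So semi-definability can be dropped, and all three model structures of \cite[Theorem 3.2]{EIP} exist as soon as the test class contains the injectives. Already over $\mathbb{Z}[\eps]/(\eps^2)$ this produces continuum many model structures which come from no class closed under products.

In Section \ref{sec:comparison} we ask whether the two implications can be reversed. Both can over commutative Noetherian rings, and neither can in general. For the first one we find the exact threshold: (M) implies (G) if $|R|<\aleph_\omega$, by way of a theorem of X. Zhang and Dai \cite{ZD}, but not over a certain commutative ring of cardinality $\aleph_\omega$. This ring gives a negative answer to Gillespie's question \cite{Gil10} whether Ding projective modules are Gorenstein flat. It also shows that coherence cannot be omitted from the description of Gorenstein flat-cotorsion modules by Christensen, Estrada and Thompson \cite[Section 5]{CET}. Gorenstein projective modules which are not Gorenstein flat were recently found by C. Zhang \cite{Zh} and in \cite{ZD}, and our construction borrows from both papers. Their rings are coherent, however, and over coherent rings all Ding projective modules are Gorenstein flat.

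\subsection*{Notation}

Rings are associative with identity, and modules are left modules, unless stated otherwise. The classes of projective, flat and cotorsion modules are $\cP$, $\cF$ and $\cC=\cF^\perp$, where orthogonal classes are taken with respect to $\Ext^1_R$. We write $N^+=\Hom_{\mathbb Z}(N,\mathbb{Q/Z})$. The cycles of a complex $X$ are denoted by $Z_n(X)$, and $\HOM(X,Y)$ is the total Hom complex, formed with products. Throughout, $\cB$ is an arbitrary class of right $R$-modules.

\section{\textbf{Preliminaries}}

We collect the definitions and the results from the literature that we need, and prove one lemma on complexes of projective modules.

\subsection*{Cotorsion pairs and Hovey triples}

A cotorsion pair $(\mathcal A,\mathcal A^\perp)$ is \emph{complete} if every module $M$ fits into exact sequences $0\to M\to Y\to A\to0$ and $0\to Y'\to A'\to M\to0$ with $A,A'\in\mathcal A$ and $Y,Y'\in\mathcal A^\perp$. It is \emph{hereditary} if $\Ext^i_R(\mathcal A,\mathcal A^\perp)=0$ for all $i\geq1$. It is \emph{cogenerated by a set} if $\mathcal A^\perp=\cS^\perp$ for a set $\cS$. The pair $(\cF,\cC)$ has all three properties \cite{BEE}.

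A module or complex is \emph{$\cS$-filtered} if it is the union of a continuous well-ordered chain, starting at $0$, whose successive quotients lie in $\cS$. Suppose that $\cS$ is a set containing $R$. By the Eklof--Trlifaj theorem, $({}^\perp(\cS^\perp),\cS^\perp)$ is a complete cotorsion pair, and its left half consists of the direct summands of $\cS$-filtered modules \cite[Chapter 6]{GT}.

A class is \emph{thick} if it is closed under direct summands and has the two-out-of-three property for short exact sequences. A \emph{Hovey triple} $(\mathcal Q,\cW,\mathcal R)$ consists of classes such that $\cW$ is thick and both $(\mathcal Q,\cW\cap\mathcal R)$ and $(\mathcal Q\cap\cW,\mathcal R)$ are complete cotorsion pairs. Taking cofibrant, trivial and fibrant objects is a bijection from abelian model structures to Hovey triples \cite[Theorem 2.2]{Hov}.

\subsection*{Complexes of flat modules}

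We use two elementary facts about an exact complex $X$ without further comment.
\begin{itemize}
\item If $\Ext^1_R(X_n,Y)=0$ for all $n$, then $\Hom_R(X,Y)$ is exact if and only if $\Ext^1_R(Z_n(X),Y)=0$ for all $n$.
\item If all $X_n$ are flat, then $\Tor_i^R(N,Z_n(X))\simeq H_{n+i+1}(N\otimes_RX)$ for $i\geq1$.
\end{itemize}
A complex $K$ of flat modules is \emph{pure acyclic} if $N\otimes_RK$ is exact for every right module $N$. Equivalently, $K$ is exact with flat cycles. In this case $\Hom_R(K,C)$ is exact for every $C\in\cC$.

\begin{theorem}[{Neeman \cite[Proposition 8.1 and Theorem 8.6]{Nee}}]\label{thm:Neeman}\
\begin{enumerate}
\item If $P$ is a complex of projective modules and $K$ is a pure acyclic complex of flat modules, then $\HOM(P,K)$ is exact.
\item For every complex $F$ of flat modules there is a chain map $P\to F$ with pure acyclic cone, where $P$ is a complex of projective modules.
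\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:test}
Let $P$ be a complex of projective modules. If $\Hom_R(P,W)$ is exact for all $W\in\cF\cap\cC$, then $\Hom_R(P,F)$ is exact for all $F\in\cF$.
\end{lemma}

\begin{proof}
Since $(\cF,\cC)$ is complete, there is a pure acyclic complex
\[
0\to F\to W^0\to W^1\to\cdots
\]
with $W^i\in\cF\cap\cC$. By Theorem \ref{thm:Neeman}(1), the map $\Hom_R(P,F)\to\HOM(P,W^\bullet)$ is a quasi-isomorphism. Its target is the inverse limit of the complexes $\HOM(P,W^0\to\cdots\to W^n)$. These are exact by induction on $n$, and the transition maps are surjective in each degree. Hence the limit is exact.
\end{proof}

\subsection*{Gorenstein modules}

Call a complex $X$ \emph{$\cB$-exact} if $X$ and all the complexes $B\otimes_RX$ with $B\in\cB$ are exact.

\begin{definition}[{\cite{EIP}}]
A module is \emph{Gorenstein $\cB$-flat} if it is a cycle of a $\cB$-exact complex of flat modules. It is \emph{projectively coresolved Gorenstein $\cB$-flat} if it is a cycle of a $\cB$-exact complex of projective modules. These classes are denoted by $\GF_\cB$ and $\PGF_\cB$. When $\cB$ is the class of injectives, it is omitted from the terminology and the notation.
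\end{definition}

A module is \emph{Ding projective} if it is a cycle of an exact complex $P$ of projective modules such that $\Hom_R(P,F)$ is exact for all flat $F$. Requiring this only for projective $F$ defines the \emph{Gorenstein projective} modules.

\begin{theorem}[{\cite[Theorem 4.4]{SS}}]\label{thm:SS}
One has $\Ext^1_R(\PGF,\cF)=0$. Thus every module in $\PGF$ is Ding projective.
\end{theorem}

The next result is used only in Proposition \ref{prop:MG}.

\begin{theorem}[{\cite[Theorem B]{ZD}}]\label{thm:ZD}
If a Gorenstein projective module has a projective resolution in which each term has fewer than $\aleph_\omega$ generators, then it belongs to $\PGF$.
\end{theorem}

\begin{remark}\label{rem:idem}
The results of Section \ref{sec:rel}, Theorem \ref{thm:main} and Corollary \ref{cor:inj} hold, with the same proofs, for unitary modules over a ring $\Lambda$ with enough idempotents. The facts on cotorsion pairs are standard in that setting. Theorems \ref{thm:Neeman} and \ref{thm:SS} pass to $\Lambda$ from the unital ring $\widetilde\Lambda=\mathbb Z\oplus\Lambda$. Indeed, a unitary module is projective or flat over $\Lambda$ exactly when it is so over $\widetilde\Lambda$. Moreover, taking the unitary part of a left or right $\widetilde\Lambda$-module is exact and preserves projectivity, flatness and injectivity.
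\end{remark}

\section{\textbf{Extensions of relative Gorenstein flat modules}}\label{sec:rel}

In this section we find out when $\GF_\cB$ is closed under extensions. To treat flat and projective terms together, let $(\cX,\cG)$ stand for either $(\cF,\GF_\cB)$ or $(\cP,\PGF_\cB)$.

\subsection*{Properties valid for every class}

Let $\cB^\top$ be the class of modules $M$ with $\Tor^R_i(B,M)=0$ for all $B\in\cB$ and $i\geq1$. The first lemma is a form of \cite[Lemma 2.4]{Ben} and \cite[Lemma 2.5]{EIP}.

\begin{lemma}\label{lem:largest}
The class $\cG$ is the largest class $\cS\subseteq\cB^\top$ such that each $S\in\cS$ fits into an exact sequence $0\to S\to X\to S'\to0$ with $X\in\cX$ and $S'\in\cS$. In particular, $\cG$ contains $\cX$, and it contains the kernel of every epimorphism from a module in $\cX$ to a module in $\cG$.
\end{lemma}

\begin{proof}
Clearly $\cG$ has the stated property. If $\cS$ has it and $S\in\cS$, splice the successive short exact sequences with a projective resolution of $S$. The result is $\cB$-exact because $\cS\subseteq\cB^\top$, so $S\in\cG$. For the last assertion, adjoin the modules in question to $\cG$.
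\end{proof}

\begin{lemma}\label{lem:perp}\
\begin{enumerate}
\item The class $\PGF_\cB^\perp$ is thick.
\item $\GF_\cB^\perp=\cC\cap\PGF_\cB^\perp$.
\item $\cG\cap\cG^\perp\subseteq\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A module $Y$ lies in $\PGF_\cB^\perp$ if and only if $\Hom_R(P,Y)$ is exact for every $\cB$-exact complex $P$ of projectives. Now use the long exact homology sequence.

(2) The inclusion $\subseteq$ holds because $\GF_\cB$ contains $\cF$ and $\PGF_\cB$. Let $C\in\cC\cap\PGF_\cB^\perp$, and let $F$ be a $\cB$-exact complex of flat modules. Choose $P\to F$ as in Theorem \ref{thm:Neeman}(2), with cone $K$. Then $P$ is $\cB$-exact. Both $\Hom_R(P,C)$ and $\Hom_R(K,C)$ are exact, hence so is $\Hom_R(F,C)$. As $C$ is cotorsion, this gives $\Ext^1_R(Z_n(F),C)=0$ for all $n$.

(3) For $G\in\cG\cap\cG^\perp$, any exact sequence $0\to G\to X\to G'\to0$ with $X\in\cX$ and $G'\in\cG$ splits.
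\end{proof}

The following purity argument is well known; compare \cite[Theorem 3.7]{EG}.

\begin{lemma}\label{lem:small}
Let $\kappa=|R|+\aleph_0$. Every $\cB$-exact complex with terms in $\cX$ is filtered by complexes of the same kind of cardinality at most $\kappa$. Consequently, every module in $\cG$ is filtered by modules in $\cG$ of cardinality at most $\kappa$.
\end{lemma}

\begin{proof}
Call a subcomplex $X'\subseteq X$ pure if $0\to X'\to X\to X/X'\to0$ is a direct limit of split exact sequences of complexes. Complexes are modules over a ring with enough idempotents of cardinality at most $\kappa$. So any $\kappa$ elements lie in a pure subcomplex of cardinality at most $\kappa$, and unions of chains of pure subcomplexes are pure.

Let $X$ be $\cB$-exact with flat terms, and let $X'\subseteq X$ be pure. Then $X'$ and $X/X'$ have flat terms. The functors $H_n(N\otimes_R-)$ are additive and preserve direct limits, so they take pure exact sequences to short exact sequences. Hence $X'$ and $X/X'$ are $\cB$-exact.

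If $X\ne0$, choose a nonzero pure $X'$ of cardinality at most $\kappa$. When $\cX=\cP$, first decompose each $X_n$ into countably generated summands by Kaplansky's theorem. Enlarge $X'$ alternately to a sum of at most $\kappa$ of these summands and to a pure subcomplex, countably many times. In this way we may assume that each $X'_n$ is a sum of some of the summands.

Repeat with $X/X'$, and continue transfinitely. At a limit stage the quotient is a direct limit of $\cB$-exact complexes of flat modules, hence is again one. In the projective case its terms are the sums of the remaining summands. This gives the filtration. The last assertion follows because $Z_0$ preserves direct limits and short exact sequences of exact complexes.
\end{proof}

\subsection*{Cotorsion pairs from relative Gorenstein flat modules}

The next proposition takes the place of the definability arguments of \cite{EIP}. Its pushout construction is related to those of \cite[Lemma 3.1]{YL} and \cite[Section 4]{SS}, but closure under extensions is not assumed in advance.

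\begin{proposition}\label{prop:key}
Assume the following.
\begin{itemize}
\item[$(*)$] For each exact sequence $0\to X\to E\to G\to0$ with $X\in\cX$ and $G\in\cG$, there is an embedding $E\subseteq X'$ with $X'\in\cX$ such that $X'/E$ is $\cG$-filtered and, if $\cX=\cP$, such that $X'/X$ is projective.
\end{itemize}
Then $(\cG,\cG^\perp)$ is a hereditary complete cotorsion pair cogenerated by a set.
\end{proposition}

\begin{proof}
There are three steps.

(i) \emph{Every $\cG$-filtered module lies in $\cG$.} Such modules lie in $\cB^\top$, since $\Tor$ preserves direct limits. By Lemma \ref{lem:largest}, it suffices to embed a $\cG$-filtered module $H$ into a module in $\cX$ with $\cG$-filtered cokernel. Let $(H_\alpha)_{\alpha\leq\lambda}$ be a $\cG$-filtration with $H_\lambda=H$. We construct a continuous chain $(X_\alpha)_{\alpha\le\lambda}$ in $\cX$ with compatible embeddings $H_\alpha\subseteq X_\alpha$, starting from $X_0=0$.

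Given $X_\alpha$, let $E$ be the pushout of $X_\alpha\leftarrow H_\alpha\to H_{\alpha+1}$. Then
\[
E/X_\alpha\simeq H_{\alpha+1}/H_\alpha\in\cG\qquad\text{and}\qquad E/H_{\alpha+1}\simeq X_\alpha/H_\alpha.
\]
Choose $X_{\alpha+1}\supseteq E$ by $(*)$. We obtain an exact sequence
\[
0\to X_\alpha/H_\alpha\to X_{\alpha+1}/H_{\alpha+1}\to X_{\alpha+1}/E\to0
\]
whose last term is $\cG$-filtered. At limit ordinals take unions. These are flat, and when $\cX=\cP$ they are $\cP$-filtered and so projective. The modules $X_\alpha/H_\alpha$ form a continuous chain with $\cG$-filtered quotients. Hence $X_\lambda/H$ is $\cG$-filtered, as required. In particular, $\cG$ is closed under extensions.

(ii) \emph{The class $\cG$ is closed under direct summands.} Let $G=S\oplus L\in\cG$, and choose $G\subseteq X$ with $X\in\cX$ and $X/G\in\cG$. The exact sequence
\[
0\to S\oplus L\to S\oplus X/S\to X/G\to0
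\]
and (i) show that $X/S$ is again a summand of a module in $\cG$. So Lemma \ref{lem:largest} applies to the class of all such summands.

(iii) Let $\cS$ be a set of representatives of the modules in $\cG$ of cardinality at most $|R|+\aleph_0$. By (i), (ii) and Lemma \ref{lem:small}, $\cG$ is the class of summands of $\cS$-filtered modules. The Eklof--Trlifaj theorem shows that $(\cG,\cG^\perp)$ is a complete cotorsion pair cogenerated by $\cS$. It is hereditary because $\cG$ is closed under syzygies, by Lemma \ref{lem:largest}.
\end{proof}

\begin{corollary}\label{cor:PGF}
If $\Ext^1_R(\PGF_\cB,\cP)=0$, then $(\PGF_\cB,\PGF_\cB^\perp)$ is a hereditary complete cotorsion pair cogenerated by a set.
\end{corollary}

\begin{proof}
In $(*)$ we have $E=X\oplus G$. Take $X'=X\oplus Q$, where $Q\supseteq G$ is projective and $Q/G\in\PGF_\cB$.
\end{proof}

\begin{theorem}\label{thm:ext}
The following are equivalent for every ring $R$ and every class $\cB$.
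\begin{itemize}
\item[(a)] $\GF_\cB$ is closed under extensions.
\item[(b)] $(\GF_\cB,\GF_\cB^\perp)$ is a hereditary complete cotorsion pair cogenerated by a set.
\item[(c)] $\GF_\cB={}^\perp(\cC\cap\PGF_\cB^\perp)$.
\item[(d)] Every $W\in\cF\cap\cC$ embeds in some $W'\in\cF\cap\GF_\cB^\perp$ with $W'/W\in\GF_\cB$.
\end{itemize}
\end{theorem}

\begin{proof}
Under (a), the module $E$ in $(*)$ lies in $\GF_\cB$, so $(*)$ holds and (b) follows. This implication is also \cite[Corollary 2.20]{EIP}. Lemma \ref{lem:perp}(2) gives (b) $\Rightarrow$ (c), and (c) $\Rightarrow$ (a) is clear.

(b) $\Rightarrow$ (d). By completeness there is an embedding $W\subseteq W'$ with $W'\in\GF_\cB^\perp$ and $W'/W\in\GF_\cB$. Then $W'\in\GF_\cB$, so $W'$ is flat by Lemma \ref{lem:perp}(3).

(d) $\Rightarrow$ (b). We verify $(*)$. Let $0\to F\to E\to G\to0$ be exact, with $F$ flat and $G\in\GF_\cB$. Choose $F\subseteq W$ with $W\in\cF\cap\cC$ and $W/F$ flat, and then $W\subseteq W'$ as in (d). Since $\Ext^1_R(G,W')=0$, the pushout along $F\to W'$ gives an embedding $E\subseteq W'\oplus G$ with cokernel $W'/F$. Choose a flat module $F'\supseteq G$ with $F'/G\in\GF_\cB$. Then $W'\oplus F'$ is flat, and $(W'\oplus F')/E$ is filtered by $W/F$, $W'/W$ and $F'/G$. All three lie in $\GF_\cB$.
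\end{proof}

\section{\textbf{The Gorenstein $\cB$-flat model structure}}\label{sec:model}

We now prove the main theorem and apply it to modules and to chain complexes.

\subsection*{The existence criterion}

\begin{theorem}\label{thm:main}
The following are equivalent for every ring $R$ and every class $\cB$ of right $R$-modules.
\begin{itemize}
\item[(a)] There is an abelian model structure on $\Mod(R)$ with $\GF_\cB$ as its cofibrant objects and $\cC$ as its fibrant objects.
\item[(b)] $\Ext^1_R(\GF_\cB,\cF\cap\cC)=0$.
\item[(c)] Every module in $\PGF_\cB$ is Ding projective.
\end{itemize}
When these conditions hold, so do the following.
\begin{enumerate}
\item Both $\GF_\cB$ and $\PGF_\cB$ are left halves of hereditary complete cotorsion pairs cogenerated by sets. In particular, they are closed under extensions.
\item The model structure in {\rm (a)} is unique, and its class of trivial objects is $\PGF_\cB^\perp$.
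\item $(\PGF_\cB,\PGF_\cB^\perp,\Mod(R))$ is also a Hovey triple.
\item A module $M$ is Gorenstein $\cB$-flat if and only if there is an exact sequence $0\to M\to F\to L\to0$ with $F\in\cF$ and $L\in\PGF_\cB$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cW=\PGF_\cB^\perp$.

(a) $\Rightarrow$ (b). Let $(\GF_\cB,\cW',\cC)$ be a Hovey triple. Then
\begin{equation}\label{eq:triple}
\GF_\cB\cap\cW'={}^\perp\cC=\cF\qquad\text{and}\qquad\cW'\cap\cC=\GF_\cB^\perp.
\end{equation}
Hence $\cF\cap\cC\subseteq\GF_\cB^\perp$.

(b) $\Rightarrow$ (c). Let $P$ be a $\cB$-exact complex of projectives. By (b), $\Hom_R(P,W)$ is exact for all $W\in\cF\cap\cC$. By Lemma \ref{lem:test}, the cycles of $P$ are Ding projective.

(c) $\Rightarrow$ (a). Condition (c) gives $\cF\subseteq\cW$, and so $\cF\cap\cC\subseteq\GF_\cB^\perp$ by Lemma \ref{lem:perp}(2). Thus Theorem \ref{thm:ext}(d) holds with $W'=W$. That theorem and Corollary \ref{cor:PGF} prove (1).

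By Lemma \ref{lem:perp}, $\cW$ is thick and $\cW\cap\cC=\GF_\cB^\perp$. To see that $(\GF_\cB,\cW,\cC)$ is a Hovey triple, it remains to show that each $G\in\GF_\cB\cap\cW$ is flat. Take an exact sequence $0\to G\to C\to F\to0$ with $C\in\cC$ and $F\in\cF$. Then
\[
C\in\GF_\cB\cap\cW\cap\cC=\GF_\cB\cap\GF_\cB^\perp\subseteq\cF.
\]
So $G$ is the kernel of an epimorphism of flat modules, and is flat. This proves (a).

For (2), let $(\GF_\cB,\cW',\cC)$ be any Hovey triple. Embed a given module $Y$ in a cotorsion module $C$ with flat cokernel. By \eqref{eq:triple} and thickness, $Y\in\cW'$ if and only if $C\in\GF_\cB^\perp$. This condition does not involve $\cW'$, so $\cW'=\cW$.

Assertion (3) follows from (1), because $\PGF_\cB\cap\cW=\cP$ by Lemma \ref{lem:perp}(3). In (4), the condition is sufficient by Lemma \ref{lem:largest}. Conversely, for $M\in\GF_\cB$, assertion (1) gives an exact sequence $0\to M\to F\to L\to0$ with $F\in\cW$ and $L\in\PGF_\cB$. Then $F\in\GF_\cB\cap\cW=\cF$.
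\end{proof}

\begin{corollary}\label{cor:inj}
If $\GF_\cB\subseteq\GF$, and in particular if $\cB$ contains the injective right modules, then all assertions of Theorem \ref{thm:main} hold.
\end{corollary}

\begin{proof}
Let $P$ be a $\cB$-exact complex of projectives. Its cycles are Gorenstein flat, so $\Tor_1^R(E,Z_n(P))=0$ for all $n$ and all injective $E$. Thus $E\otimes_RP$ is exact, and $\PGF_\cB\subseteq\PGF$. Theorem \ref{thm:SS} now gives condition (c).
\end{proof}

In particular, the results of \cite{EIP} which assume closure under extensions apply to every class containing the injectives. These include the existence of covers \cite[Proposition 2.19]{EIP} and the description of the homotopy category \cite[Corollary 3.5]{EIP}. The next example shows that Corollary \ref{cor:inj} cannot be obtained by replacing $\cB$ with an equivalent semi-definable class.

\begin{example}\label{ex:new}
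Let $R=\mathbb Z[\eps]/(\eps^2)$, and regard abelian groups as modules killed by $\eps$. For a module $N$ put $H(N)=\operatorname{Ker}(\eps|_N)/\eps N$. This group vanishes if $N$ is injective. A torsion-free group $V$ is a cycle of the exact complex of flat modules with all terms $R\otimes_{\mathbb Z}V$ and differential $\eps$. Therefore $\Tor^R_i(N,V)\simeq H(N)\otimes_{\mathbb Z}V$ for $i\geq1$, and for any class $\mathcal D$,
\[
V\in\GF_{\mathcal D}\iff H(D)\otimes_{\mathbb Z}V=0\text{ for all }D\in\mathcal D.
\]

For a set $\Sigma$ of primes, let $\cB_\Sigma$ consist of the injectives and the modules $\mathbb Z/p$ with $p\in\Sigma$. Then $\GF_{\cB_\Sigma}$ contains $\mathbb Q$, and it contains $\mathbb Z_{(p)}$ exactly when $p\notin\Sigma$. So Corollary \ref{cor:inj} gives a different model structure for each $\Sigma$.

Suppose that $\Sigma$ is infinite and $\GF_{\cB_\Sigma}=\GF_{\mathcal D}$. Then $H(D)$ is torsion for every $D\in\mathcal D$. Also, for each $p\in\Sigma$ there is $D_p\in\mathcal D$ such that $H(D_p)$ has an element of order $p$. The group $H(\prod_pD_p)=\prod_pH(D_p)$ is not torsion. Hence $\mathcal D$ is not closed under products.
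\end{example}

\subsection*{Model structures on chain complexes}

Let $\mathscr B$ be a class of complexes of right modules. Write $\otimes^{\cdot}$ for the usual tensor product of complexes, and $\otimes$ for the modified one, whose term $(B\otimes X)_m$ is the quotient of $(B\otimes^{\cdot}X)_m$ by its boundaries. Following \cite[Definition 2.1]{EIP}, let $\mathscr{GF}_{\mathscr B}$ consist of the cycles of those exact complexes $F_\bullet$ of flat objects of $\Ch(R)$ for which $B\otimes F_\bullet$ is exact for all $B\in\mathscr B$. The class $\mathscr{GF}^{\otimes^\cdot}_{\mathscr B}$ is defined likewise, with $\otimes^\cdot$ in place of $\otimes$ and with complexes of flat modules in place of flat objects.

\begin{corollary}\label{cor:complexes}
Theorems \ref{thm:ext} and \ref{thm:main} hold in $\Ch(R)$ for the class $\mathscr{GF}_{\mathscr B}$, with $\mathscr B$ arbitrary. If $\mathscr B$ contains the injective complexes, then $\mathscr{GF}_{\mathscr B}$ and $\mathscr{GF}^{\otimes^\cdot}_{\mathscr B}$ are closed under extensions. They are then the cofibrant objects of abelian model structures on $\Ch(R)$, whose fibrant objects are the cotorsion complexes and the complexes in $\Ch(\cF)^\perp$, respectively.
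\end{corollary}

\begin{proof}
Write $\Ch(R)=\Mod(\Lambda)$, where $\Lambda$ has enough idempotents $e_n$, $n\in\mathbb Z$. For $B\in\mathscr B$ and $m\in\mathbb Z$ we have $(B\otimes X)_m\cong B^{(m)}\otimes_\Lambda X$. Here $B^{(m)}$ is the right $\Lambda$-module with $B^{(m)}e_n=B_{m-n}$, on which the arrows act by the differentials of $B$ up to sign. Thus $\mathscr{GF}_{\mathscr B}$ is the class of Gorenstein flat $\Lambda$-modules relative to the modules $B^{(m)}$. These include all injectives if $\mathscr B$ does. The assertions about $\mathscr{GF}_{\mathscr B}$ follow by Remark \ref{rem:idem}.

Now let $\mathscr B$ contain the injective complexes, and let $\cB$ be the class of all terms of its members. By Corollary \ref{cor:inj}, $\GF_\cB$ is closed under extensions. We claim that $\mathscr{GF}^{\otimes^\cdot}_{\mathscr B}=\Ch(\GF_\cB)$; compare \cite[Proposition 2.25]{EIP}. The condition on $F_\bullet$ says exactly that each row $F_{\bullet,m}$ is a $\cB$-exact complex of flat modules. This gives the inclusion $\subseteq$.

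Conversely, let $X\in\Ch(\GF_\cB)$, and choose flat modules $F_m\supseteq X_m$ with $F_m/X_m\in\GF_\cB$. The maps $x\mapsto(x,\partial x)$ embed $X$ in the complex with terms $F_m\oplus F_{m-1}$ and differential $(a,b)\mapsto(b,0)$. In degree $m$ the cokernel is an extension of $F_m/X_m$ by $F_{m-1}$, so it lies in $\GF_\cB$. Iterating, and splicing with a projective resolution of $X$, proves the claim.

Hence $\mathscr{GF}^{\otimes^\cdot}_{\mathscr B}$ is closed under extensions. By \cite[Theorem 3.2(3)]{EIP}, this closure property gives the last model structure for any $\mathscr B$ containing the injective complexes.
\end{proof}

\section{\textbf{Comparison with Gorenstein flat modules}}\label{sec:comparison}

We have proved (G) $\Rightarrow$ (M) $\Rightarrow$ (E). We first reverse these implications for large classes of rings, and then show that both are strict in general.

\subsection*{When the conditions agree}

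\begin{proposition}\label{prop:MG}
If $R$ is right coherent, or if $|R|<\aleph_\omega$, then {\rm (M)} and {\rm (G)} are equivalent for every class $\cB$.
\end{proposition}

\begin{proof}
Assume (M), and let $E$ be an injective right module. By Theorem \ref{thm:Neeman}(2), it suffices to show that $E\otimes_RP$ is exact for every $\cB$-exact complex $P$ of projectives. The cycles of any such complex are Ding projective by Theorem \ref{thm:main}.

If $R$ is right coherent, the usual argument applies: $E^+$ is flat, so $(E\otimes_RP)^+\simeq\Hom_R(P,E^+)$ is exact. If $|R|<\aleph_\omega$, Lemma \ref{lem:small} reduces us to the case $|P|\leq|R|+\aleph_0<\aleph_\omega$. Then the cycles of $P$ lie in $\PGF$ by Theorem \ref{thm:ZD}. So $\Tor^R_1(E,Z_n(P))=0$ for all $n$, as required.
\end{proof}

\begin{proposition}\label{prop:EM}
Suppose that the finite flat dimensions of left $R$-modules are bounded, or that $R$ is commutative Noetherian. Then {\rm (E)} and {\rm (M)} are equivalent for every class $\cB$. In particular, {\rm (G)}, {\rm (M)} and {\rm (E)} are equivalent over commutative Noetherian rings.
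\end{proposition}

\begin{proof}
Assume (E), and let $G^0\in\cF\cap\cC$. Theorem \ref{thm:ext} provides exact sequences
\[
0\to G^n\to W^n\to G^{n+1}\to0\qquad(n\geq0)
\]
with $G^{n+1}\in\GF_\cB$ and $W^n\in\GF_\cB\cap\GF_\cB^\perp\subseteq\cF$. Each $G^n$ has finite flat dimension. If such dimensions are bounded by $d$, then $G^1$ is flat, being a $d$-th flat syzygy of $G^{d+1}$. If $R$ is commutative Noetherian, apply this argument to each localisation at a prime, where the Krull dimension is such a bound \cite{AB}. Again $G^1$ is flat.

As $G^0$ is cotorsion, it is a summand of $W^0\in\GF_\cB^\perp$. This is condition (b) of Theorem \ref{thm:main}.
\end{proof}

\subsection*{When the conditions differ}

\begin{example}[failure of (E)]
Let $k$ be a field, $R=k[x,y]/(x,y)^2$ and $\cB=\{0\}$. The module $V=k^{(\mathbb N)}$ fits into an exact sequence $0\to V\to R^{(\mathbb N)}\to V\to0$, so $V\in\GF_\cB$. The module $(R/yR)^{(\mathbb N)}$ is also an extension of $V$ by $V$, but it does not embed in a flat module. Indeed, flat modules are free, and an element of a free module which is killed by $y$ is also killed by $x$.

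The class $\{0\}$ is definable. So \cite[Theorem 2.14]{EIP} has to be read with the hypothesis that $\cB$ contains the injectives, which its proof uses through \cite[Proposition 2.9]{EIP}.
\end{example}

\begin{example}[(E) without (M)]
Let $R$ be the algebra over a field $k$ with basis $1,e_0,e_1,\dots,d_1,d_2,\dots$, where the $e_n$ are orthogonal idempotents, $d_n=e_{n-1}d_ne_n$ and $d_nd_{n+1}=0$. Let $\Lambda$ be the ideal $\bigoplus_nRe_n$. The module $R/\Lambda=k$ is flat, since it is the direct limit of the projective modules $R/R(e_0+\dots+e_n)$.

For any module $M$, the submodule $\Lambda M=\bigoplus_ne_nM$ is a non-negative chain complex of vector spaces. It embeds in a direct sum $Q$ of disks, that is, of projective modules $Re_n$ with $n\geq1$. The pushout of $Q\leftarrow\Lambda M\to M$ is an extension of $M/\Lambda M$ by $Q$, and so is flat. Thus every module embeds in a flat one, and $\GF_{\{0\}}=\Mod(R)$ by Lemma \ref{lem:largest}. So (E) holds for $\cB=\{0\}$.

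The projective module $Re_0$ is one-dimensional, hence pure-injective and cotorsion. Its embedding in $Re_1$, given by $e_0\mapsto d_1$, does not split. So condition (b) of Theorem \ref{thm:main} fails.
\end{example}

We finish by showing that the cardinal bound in Proposition \ref{prop:MG} is optimal.

\begin{theorem}[(M) without (G)]\label{thm:counter}
There are a commutative ring $R$ of cardinality $\aleph_\omega$ and a class $\cB$ of $R$-modules such that {\rm (M)} holds, while $\GF_\cB$ contains a simple module of infinite Gorenstein flat dimension.
\end{theorem}

The idea of combining a periodic complex with a projective resolution over a von Neumann regular ring of cardinality $\aleph_\omega$ is due to C. Zhang \cite{Zh}. The new ingredient is the square-zero ideal $M$ below. It makes the required vanishing hold for all flat coefficients, rather than only for projective ones.

\begin{proof}
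Let $k=\mathbb F_2$, let $I$ be a set of cardinality $\aleph_\omega$, and put
\[
A=k[e_\alpha:\alpha\in I]/(e_\alpha^2-e_\alpha),\qquad\fp=(e_\alpha:\alpha\in I).
\]
The ring $A$ is Boolean, so all $A$-modules are flat. Call an $A$-module \emph{almost fixed} if each of its elements $x$ satisfies $e_\alpha x=x$ for all but finitely many $\alpha$. Lemma \ref{lem:vanishing} in the appendix states that
\begin{equation}\label{eq:van}
\Ext^n_A(A/\fp,N)=0\quad\text{for all }n\geq0\text{ and all almost fixed }N.
\end{equation}
Let $M$ be the $A$-module with $k$-basis $(x_s)$, indexed by the finite subsets $s\subseteq I$, where $e_\alpha x_s=0$ for $\alpha\in s$ and $e_\alpha x_s=x_s$ otherwise. It is almost fixed, and $\fp M=M$. Define the commutative $A$-algebra
\[
R=A\oplus A\eps\oplus M,\qquad\eps^2=0,\quad\eps M=0,\quad M^2=0,
\]
where $A\eps$ is free of rank one. It has cardinality $\aleph_\omega$. Let $\cB$ be the class of $R$-modules $N$ such that $N=eN$ for some $e\in\fp$.

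The $R$-module $R/\fp R=R\otimes_Ak=k[\eps]$ is flat. So
\[
T=(\cdots\xrightarrow{\eps}k[\eps]\xrightarrow{\eps}k[\eps]\xrightarrow{\eps}\cdots)
\]
is an exact complex of flat $R$-modules, whose cycles are the simple module $k$. We have $N\otimes_RT=0$ for $N\in\cB$, so $k\in\GF_\cB$. The rest of the proof has four steps.

(i) \emph{The module $k$ has infinite Gorenstein flat dimension.} Let $E=R^+$, an injective module. For $i\geq1$, the group $\Tor^R_i(E,k)$ is the homology of $\eps$ acting on $E/\fp E$. As an $A[\eps]$-module, $E$ has the direct summand $M^+$, which is killed by $\eps$. So this homology contains $M^+/\fp M^+$.

Define $\lambda\in M^+=\Hom_k(M,k)$ by $\lambda(x_s)=1$ for all $s$. If $\lambda\in\fp M^+$, then $\lambda=e\lambda$ for some $e\in\fp$. There is a finite set $s$ with $e\in(e_\alpha:\alpha\in s)$, and then $\lambda(x_s)=\lambda(ex_s)=0$, a contradiction. Hence $\Tor_i^R(E,k)\neq0$ for all $i\geq1$, which proves (i).

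(ii) \emph{A complex of projectives replacing $T$.} Let $(L,\partial)$ be a projective resolution of $k$ over $A$, and put $D=\bigoplus_{n\geq0}L_n$. Let $P$ be the complex with every term equal to $R\otimes_AD$ and with differential $\eps\otimes1+1\otimes\partial$. This squares to zero because the characteristic is $2$. The augmentation $D\to k$, with kernel $D'$, gives an exact sequence of complexes of flat modules
\begin{equation}\label{eq:KPT}
0\to K\to P\to T\to0,
\end{equation}
where the terms of $K$ are $R\otimes_AD'$. On $D'$ the kernel and the image of $\partial$ coincide.

If $N$ is an $R$-module with $\eps N=0$, then $N\otimes_RK$ has terms $N\otimes_AD'$ and differential $1\otimes\partial$. It is exact because $N$ is flat over $A$. An arbitrary $N$ is an extension of $N/\eps N$ by $\eps N$, and both are killed by $\eps$. So $K$ is pure acyclic. In particular, $P$ is exact.

(iii) \emph{The complex $\Hom_R(P,F)$ is exact for every flat $R$-module $F$.} For any $R$-module $N$, the complex $\Hom_R(P,N)$ has terms $\prod_{n\geq0}\Hom_A(L_n,N)$ and differential
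\[
(f_n)_n\longmapsto(\eps f_n+f_{n-1}\partial)_n,
\]
where maps with a negative index are zero. It suffices to prove exactness for $N=MF$ and for $N=F/MF$.

The module $MF$ is killed by $\eps$. It is almost fixed, since its elements are finite sums of elements $x_sy$ with $y\in F$. So the homology of $\Hom_R(P,MF)$ is $\prod_n\Ext^n_A(k,MF)$, which vanishes by \eqref{eq:van}.

The module $N=F/MF$ is flat over $R/M=A[\eps]$. Hence the kernel and the image of $\eps$ coincide on $N$, and therefore on each $\Hom_A(L_n,N)$. Let $(f_n)$ be a cycle, so that $\eps f_n=f_{n-1}\partial$ for all $n$. We choose $g_n$ recursively with $\eps g_n=f_n+g_{n-1}\partial$. This is possible because
\[
\eps(f_n+g_{n-1}\partial)=f_{n-1}\partial+(f_{n-1}+g_{n-2}\partial)\partial=0.
\]
Then $(f_n)$ is the boundary of $(g_n)$.

(iv) \emph{Condition {\rm (M)} holds.} Let $W$ be flat and cotorsion. The functor $\Hom_R(-,W)$ preserves the exactness of \eqref{eq:KPT}, because $T$ has flat terms. By (ii) and (iii), $\Hom_R(K,W)$ and $\Hom_R(P,W)$ are exact. Hence $\Hom_R(T,W)$ is exact, and $\Ext^1_R(k,W)=0$.

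Now let $G\in\GF_\cB$. For $e\in\fp$ and any module $N$ we have $\Tor_1^R(N,eG)\simeq\Tor_1^R(eN,G)=0$, so $eG$ is flat. The directed union $\fp G$ of these modules is therefore flat. The quotient $G/\fp G$ is a $k[\eps]$-module, hence a direct sum of copies of $k$ and of the flat $R$-module $k[\eps]$. It follows that $\Ext^1_R(G,W)=0$, and Theorem \ref{thm:main} applies.
\end{proof}

A module is \emph{Gorenstein flat-cotorsion} \cite{CET} if it is a cycle of an exact complex of flat cotorsion modules which stays exact under $\Hom_R(W,-)$ and $\Hom_R(-,W)$ for all $W\in\cF\cap\cC$.

\begin{corollary}
Over the commutative ring of Theorem \ref{thm:counter} there are a Ding projective module and a simple Gorenstein flat-cotorsion module, both of infinite Gorenstein flat dimension.
\end{corollary}

\begin{proof}
By steps (ii) and (iii), $Z_0(P)$ is Ding projective. By \eqref{eq:KPT}, the complexes $R^+\otimes_RP$ and $R^+\otimes_RT$ have the same homology. So $\Tor^R_i(R^+,Z_0(P))\neq0$ for all $i\geq1$, by step (i).

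The modules $k$ and $k[\eps]$ are finite, hence pure-injective and cotorsion. Thus $T$ is a complex of flat cotorsion modules, and $\Hom_R(W,T)$ is exact for every flat $W$. By step (iv), $k$ is Gorenstein flat-cotorsion.
\end{proof}

\appendix
\section{A vanishing lemma for the free Boolean ring}

We keep the notation of the proof of Theorem \ref{thm:counter}. Vanishing results of the following kind are known for the cohomology of locally finite groups \cite[Corollary 6.9]{DKLT}. For direct sums of the modules $kx_s$, the lemma is a reformulation of the first part of \cite[Lemma 2.1]{ZD}. We include a proof for completeness.

\begin{lemma}\label{lem:vanishing}
If $N$ is an almost fixed $A$-module, then $\Ext^n_A(A/\fp,N)=0$ for all $n\geq0$.
\end{lemma}

\begin{proof}
For finite $s\subseteq I$ put $e_s=\prod_{\alpha\in s}e_\alpha$. Consider the complex of projective modules
\[
L_n=\bigoplus_{|s|=n}Ae_s[s],\qquad\partial(a[s])=\sum_{\alpha\in s}a[s\setminus\{\alpha\}].
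\]
Its localisation at a maximal ideal $\mathfrak m$ is the augmented chain complex, over $k$, of the simplex with vertex set $\{\alpha:e_\alpha\notin\mathfrak m\}$. This is exact for $\mathfrak m\ne\fp$, and is $k$ in degree zero for $\mathfrak m=\fp$. So $L$ is a projective resolution of $H_0(L)=A/\fp$.

For $J\subseteq I$ define a complex $C(J,N)$ by
\[
C^n(J,N)=\prod_{s\subseteq J,\ |s|=n}e_sN,\qquad(\delta f)(t)=e_t\sum_{\alpha\in t}f(t\setminus\{\alpha\}).
\]
Then $C(I,N)=\Hom_A(L,N)$. We prove by induction on $n$ that $H^n(C(J,N))=0$ whenever $|J|\geq\aleph_n$ and $N$ is almost fixed. A $0$-cocycle is an element of $N$ killed by infinitely many $e_\alpha$, so it is zero.

Let $n\geq1$, let $f$ be an $n$-cocycle, and choose $J'\subseteq J$ of cardinality $\aleph_{n-1}$. Since $|J|>\aleph_{n-1}$, there is $\beta\in J\setminus J'$ such that $e_\beta f(s)=f(s)$ for all $n$-element subsets $s\subseteq J'$. Define $g\in C^{n-1}(J,N)$ by $g(u)=f(u\cup\{\beta\})$ for $u\subseteq J'$, and $g(u)=0$ otherwise. For $s\subseteq J'$, the equation $(\delta f)(s\cup\{\beta\})=0$ reads $f(s)+(\delta g)(s)=0$. So we may assume that $f$ vanishes on the subsets of $J'$.

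Let $C_p\subseteq C(J,N)$ be the subcomplex of cochains which vanish on all $s$ with $|s\setminus J'|<p$. Thus $f\in C_1$. There is an isomorphism of complexes
\[
C_p/C_{p+1}\simeq\prod_{u\subseteq J\setminus J',\ |u|=p}C^{\bullet-p}(J',e_uN).
\]
For $1\leq p\leq n$, the induction hypothesis gives $H^n(C_p/C_{p+1})=0$, because $|J'|\geq\aleph_{n-p}$ and $e_uN$ is almost fixed. Also $C_{n+1}$ is zero in degree $n$. Hence $H^n(C_1)=0$, and $f$ is a coboundary.
\end{proof}

\end{document}
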